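\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\core}{core}

\begin{document}
\title{Hitting all maximum independent sets: simpler proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon disproved a conjecture of Friedgut, Kalai and Kindler by showing
that, at every independence ratio below $1/2$, arbitrarily many vertices
may be needed to meet all maximum independent sets of a graph. He used
two constructions: a shift graph, and a graph on the binary cube whose
analysis requires theorems of Kleitman and Spencer. We obtain both of
his existence theorems from one elementary count, applied to the shift
graph with some of its rows removed. This gives hitting number
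$\Omega(\sqrt n)$ at every fixed ratio in $(0,1/2)$. We also prove his
bound on the average independence number of a random induced subgraph,
with a better constant, by a single differentiation.
\end{abstract}

\section{Background and results}

Write $\alpha(G)$ for the independence number of a graph $G$, and $h(G)$
for the least size of a vertex set that meets all independent sets of
size $\alpha(G)$. A conjecture of Friedgut, Kalai and Kindler
(see \cite[Conjecture 1.1]{Al}) includes the following assertion.

\begin{conj}
\label{cfkk}
For each $\alpha\in(0,1/2)$, the parameter $h(G)$ is bounded,
independently of $n$, over all $n$-vertex graphs with
$\alpha(G)=\lfloor\alpha n\rfloor$.
\end{conj}

The main result of Alon \cite{Al}, which also appears in \cite{AFKK},
is that this fails for every such $\alpha$. His counterexamples have
the following parameters.

\begin{theo}[\cite{Al}, Theorems 1.3 and 1.4]
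\label{talon}
\mbox{}
\begin{enumerate}
\item[(i)]
For each integer $k\ge1$, some graph $G$ on $2k(2k-1)$ vertices has
$\alpha(G)=k^2$ and $h(G)=k+1$.
\item[(ii)]
For each integer $t\ge1$ and each even $m\ge4t^2$, some graph $G$ on
$2^m$ vertices has $\alpha(G)=\sum_{i=0}^{m/2-t}\binom mi$ and
$h(G)=\Theta(t^2)$.
\end{enumerate}
\end{theo}

Part (i) comes from the shift graph, whose independence ratio tends to
$1/4$. The larger ratios are supplied by part (ii), and this is where
the proof in \cite{Al,AFKK} is not elementary. It uses Kleitman's
diameter theorem \cite{Kl} together with its case of equality,
Spencer's discrepancy theorem \cite{Sp}, and a construction of covering
codes. We show that none of these is needed, since removing rows from
the shift graph already brings the ratio arbitrarily close to $1/2$.

\begin{theo}
\label{trows}
For all integers $k\ge1$ and $0\le d\le k$ there is a graph $G=G_{k,d}$
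on $(k+d)(2k-1)$ vertices with $\alpha(G)=k^2$ and $h(G)=d+1$.
\end{theo}

The case $d=k$ is Theorem \ref{talon}(i). In that case the graph and
the counting argument are Alon's, and we do not claim to shorten his
few lines for part (i) taken alone. The simplification is that the same
few lines now cover the whole range: for $d=\lfloor\delta k\rfloor$
with fixed $\delta\in(0,1]$, the ratio tends to $1/(2+2\delta)$ while
$h$ tends to infinity. Padding allows the parameters to be prescribed
exactly.

\begin{coro}
\label{cpad}
Let $n,a,d$ be integers with $a\ge2$, $0\le d\le\sqrt a$ and
$n\ge2a+4d\sqrt a$. Then some graph $G$ on $n$ vertices has
$\alpha(G)=a$ and $h(G)=d+1$.
\end{coro}

This yields Theorem \ref{talon}(ii) with $h(G)$ exactly $t^2$. With
$a=\lfloor\alpha n\rfloor$ it refutes Conjecture \ref{cfkk}, for every
fixed $\alpha\in(0,1/2)$, by graphs with $h(G)=\Omega_\alpha(\sqrt n)$.
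The graphs on the cube have $h(G)=O(\log n)$.

Larger values of $h$ are now known for large $n$. Xu \cite{Xu},
modifying a construction that he credits to Shangguan, Gao and AI
tools, gives graphs in which both $\alpha(G)$ and $h(G)$ are linear in
$n$, contrary to a conjecture of Bollob\'as, Erd\H{o}s and Tuza. That
argument starts from Alon's shift graph and is much longer. Xu also
reports a bound $h(G)=\Omega(n/(\log n)^{75})$, for every fixed ratio
below $1/2$, due to Davis and OpenAI Codex; we know this work only
through \cite{Xu}. Our concern here is the simplicity of the proof
rather than the growth of $h$.

The second topic of \cite{Al} is random induced subgraphs. If $G$ has
$n$ vertices and $W$ is a uniformly random subset of them, put
$\alpha'(G)=\E\,\alpha(G[W])/n$. Alon \cite[Theorem 1.7]{Al} proved
that $\alpha'(G)\le1/4+\eps-\eps^2/3$ whenever
$\alpha(G)=(1/4+\eps)n$ and $0<\eps<1/4$, and noted that the constant
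$1/3$ is not optimal. We prove this in the following stronger form.

\begin{theo}
\label{trandom}
If $G$ has $n$ vertices and $\alpha(G)=\alpha n$, where
$\alpha=1/4+\eps$ and $0\le\eps\le1/4$, then
$$
\alpha'(G)\le\frac12-\frac1{16\alpha}
=\alpha-\frac{\eps^2}{\alpha}\le\frac14+\eps-2\eps^2 .
$$
\end{theo}

The idea of applying a lemma of Hajnal \cite{Ha} to random induced
subgraphs is Alon's. He passes to many disjoint copies of $G$, deletes
vertices one at a time, compares the number of successful steps with a
binomial variable, and applies concentration. We replace all these
steps by the derivative formula of Margulis \cite{Ma} and Russo
\cite{Ru}.

Section 2 is self-contained. In particular, it includes proofs of
Hajnal's lemma and of the derivative formula. We write
$[r]=\{1,\dots,r\}$.

\section{Proofs}

\subsection{Constructions}

\begin{proof}[Proof of Theorem \ref{trows}]
The vertices are the pairs $(i,j)\in[k+d]\times[2k]$ with $i\ne j$, and
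those with first entry $i$ form \emph{row $i$}. Join $(i,j)$ to every
vertex of row $j$, if that row exists.

For $S\subseteq[k+d]$, the set $I_S=S\times([2k]\setminus S)$ is
independent and has size $k^2-(k-|S|)^2$. An independent set that meets
exactly the rows in $S$ has no second entry in $S$, so it lies in
$I_S$. Hence $\alpha(G)=k^2$, attained precisely by the sets $I_S$ with
$|S|=k$.

Any $d$ vertices leave $k$ rows untouched, and so miss one of these
sets. Thus $h(G)\ge d+1$. For the reverse inequality, consider the
cycle $k\to k+1\to\dots\to2k\to k$. It visits $k+1$ of the $2k$ points,
so each $k$-set $S\subseteq[k+d]$ contains some but not all of its
points. Some step $(i,j)$ of the cycle therefore leaves $S$, that is,
$(i,j)\in I_S$. Hence the $d+1$ steps starting at $k,\dots,k+d$ meet
all maximum independent sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cpad}]
Write $a=k^2+b$ with $k=\lfloor\sqrt a\rfloor$, so that $0\le b\le2k$
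and $d\le k$. The disjoint union of $G_{k,d}$ and $b$ copies of
$K_{d+1}$ has independence number $a$. It has $h=d+1$, because a set
meets all maximum independent sets of a disjoint union if and only if
it does so in one of the parts. Its number of vertices is
$$
(2k^2-k+b)+d(2k-1+b)\le2a+4d\sqrt a\le n .
$$
Add vertices adjacent to all others until there are $n$. As $a\ge2$,
this does not change the maximum independent sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{talon}]
For (i), take $G_{k,k}$. For (ii), we apply Corollary \ref{cpad} with
$n=2^m$, $a=\sum_{i=0}^{m/2-t}\binom mi$ and $d=t^2-1$. Since
$m/2-t\ge t\ge1$ we have $a\ge2$, and the symmetry of the binomial
coefficients gives $n-2a\ge\binom m{m/2}$. This settles the case
$t=1$. If $t\ge2$, then $a\ge\binom m2\ge(m/4)^2\ge d^2$. Also
$m\ge16$, so $2^{m/2}\ge m^2$ and
\[
n-2a\ge\binom m{m/2}\ge\frac{2^m}{m}\ge m\,2^{m/2}\ge4d\sqrt a .
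\qedhere
\]
\end{proof}

\subsection{Induced subgraphs on random subsets}

Let $\core(H)$ be the intersection of all maximum independent sets of a
graph $H$. Equivalently, it is the set of vertices whose deletion
lowers $\alpha(H)$. We include the standard proof of Hajnal's bound.

\begin{lemma}[\cite{Ha}]
\label{lhajnal}
Every graph $H$ satisfies $|\core(H)|\ge2\alpha(H)-|V(H)|$.
\end{lemma}

\begin{proof}
List the maximum independent sets, and let $A$ and $B$ be the
intersection and the union of those listed so far. After the first set,
$|A|+|B|=2\alpha(H)$. Let $I$ be the next set. No edge joins $A$ to
$B$, so $(A\setminus I)\cup(B\cap I)$ is independent and has size at
most $|I|$. Thus $|A\setminus I|\le|I\setminus B|$: the intersection
loses no more than the union gains, and $|A|+|B|$ never decreases. At
the end $A=\core(H)$ and $|B|\le|V(H)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trandom}]
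Let $W$ contain each vertex independently with probability $p$, and put
$f(p)=\E\,\alpha(G[W])/n$. Then $f(1/2)=\alpha'(G)$, and
$f(p)\le\alpha$ for all $p\in[0,1]$.

If each vertex $v$ is given its own probability $p_v$, then
$\E\,\alpha(G[W])$ is affine in $p_v$ with slope $\E D_v$, where
$$
D_v=\alpha(G[W\cup\{v\}])-\alpha(G[W\setminus\{v\}])\in\{0,1\}.
$$
So $nf'(p)=\sum_v\E D_v$ by the chain rule. The events $v\in W$ and
$D_v=1$ are independent, and both occur exactly when
$v\in\core(G[W])$. Lemma \ref{lhajnal} therefore gives
$$
pf'(p)=\frac1n\,\E\,|\core(G[W])|\ge2f(p)-p .
$$
This says that $g(p)=(p-f(p))/p^2$ is non-increasing on $(0,1]$, since
$g'(p)=(2f(p)-p-pf'(p))/p^3$. As $1/2\le2\alpha\le1$, we get
$$
2-4\alpha'(G)=g(1/2)\ge g(2\alpha)
\ge\frac{2\alpha-\alpha}{4\alpha^2}=\frac1{4\alpha},
$$
which is the required bound.
\end{proof}

\section{Remarks}

\begin{itemize}
\item
Theorem \ref{trandom} is sharp at $\alpha=1/2$, where a perfect
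matching has $\alpha'(G)=3/8$. For $\alpha\ge1/2$, the inequality
$g(1/2)\ge g(1)$ gives $\alpha'(G)\le(1+\alpha)/4$, with equality for a
matching together with isolated vertices.

\item
Dong and Wu \cite{DW} found graphs with independence number
$n/2-O(\sqrt n)$ in which this number survives the deletion of any
three vertices, and remarked that a variant works for four. They asked
whether $n/2-o(n)$ is possible for every fixed number $d$ of deletions,
and Theorem \ref{talon}(ii) answered this. Corollary \ref{cpad} gives
independence number $\lfloor n/2-2d\sqrt n\rfloor$ for every fixed $d$
and all large $n$.

\item
Alon's examples for Theorem \ref{talon}(ii) are Cayley graphs, although
this is not part of his statement. Ours need not be regular, and our
argument says nothing about those particular Cayley graphs. We have not
treated the two supplementary propositions on regular graphs in
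\cite{Al}.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{Al}
N. Alon, Hitting all maximum independent sets, arXiv:2103.05998 (2021).

\bibitem{AFKK}
N. Alon, E. Friedgut, G. Kalai and G. Kindler, The success probability
in Levine's hat problem, and independent sets in graphs,
arXiv:2208.06858 (2022).

\bibitem{DW}
Z. Dong and Z. Wu, On the stability of graph independence number,
arXiv:2102.13306 (2021).

\bibitem{Ha}
A. Hajnal, A theorem on $k$-saturated graphs, Canad. J. Math. 17
(1965), 720--724.

\bibitem{Kl}
D. J. Kleitman, On a combinatorial conjecture of Erd\H{o}s,
J. Combin. Theory 1 (1966), 209--214.

\bibitem{Ma}
G. A. Margulis, Probabilistic characteristics of graphs with large
connectivity, Problemy Peredachi Informatsii 10 (1974), 101--108.

\bibitem{Ru}
L. Russo, On the critical percolation probabilities,
Z. Wahrsch. Verw. Gebiete 56 (1981), 229--237.

\bibitem{Sp}
J. Spencer, Six standard deviations suffice, Trans. Amer. Math. Soc.
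289 (1985), 679--706.

\bibitem{Xu}
Z. Xu, The Bollob\'as--Erd\H{o}s--Tuza conjecture is false,
arXiv:2612.50592.

\end{thebibliography}
\end{document}
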